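# A short proof of the Alías–Impera–Rigoli slice theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alías, Impera and Rigoli proved that, under natural hypotheses, a hypersurface of constant higher order mean curvature in a slab of a warped product is a slice. We derive the complete, properly immersed and compact versions of their theorem from one chain of inequalities for the extreme principal curvatures. The proof uses no Newton tensors and no trace operators. It also shows that three hypotheses of the noncompact versions are unnecessary: bounded mean curvature, the existence of an elliptic point, and positivity of the constant curvature.

## 1. The theorem

Let $P^n$ be a complete connected Riemannian manifold, $I$ an open interval, and $\rho:I\to(0,\infty)$ a smooth function. Put
$$M=I\times P,\qquad \bar g=dt^2+\rho(t)^2g_P,\qquad \mathcal H=\rho'/\rho .$$
A *slice* is a set $\{t\}\times P$. A *slab* is a set $[t_1,t_2]\times P$ with $t_1,t_2\in I$.

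Throughout, $f:(\Sigma^n,g)\to M$ is a connected, isometrically immersed hypersurface without boundary, with a unit normal field $N$. We identify the shape operator $A=-\bar\nabla N$ with its bilinear form. Its eigenvalues are $\kappa_1\le\dots\le\kappa_n$, and
$$H_0=1,\qquad H_j=\binom nj^{-1}\sum_{i_1<\dots<i_j}\kappa_{i_1}\cdots\kappa_{i_j}.$$
A point is *elliptic* if $A$ is definite there. The height and angle functions are $h=t\circ f$ and $\Theta=\langle N,\partial_t\rangle$. We write $h_*=\inf h$ and $h^*=\sup h$.

We use the following condition on a Riemannian manifold.

> **(G)** The manifold is complete, and its radial sectional curvatures from some point $o$ are at least $-G(r)$. Here $r=d(o,\cdot)$, and $G:[0,\infty)\to(0,\infty)$ is smooth and nondecreasing with $\int_0^\infty G^{-1/2}=\infty$.

Every complete manifold with sectional curvature bounded below satisfies (G). In particular, every compact manifold does.

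**Theorem.** *Let $2\le k\le n$. Suppose that $H_k$ is constant, $f(\Sigma)$ lies in a slab, and $\Theta$ does not change sign. Then $f(\Sigma)$ is a slice in each of the following cases.*

* **(a)** *$\Sigma$ satisfies (G), and $\mathcal H$ is strictly increasing.*
* **(b)** *$P$ satisfies (G), $f$ is proper, and $\mathcal H$ is strictly increasing.*
* **(c)** *$\Sigma$ is compact, $H_k\neq0$, and $\mathcal H$ is nondecreasing. In this case $P$ is necessarily compact.*

### Previous results

The case of constant mean curvature was treated by Montiel [11] and by Alías and Dajczer [1]. For $k\ge2$, the slice theorem is the main result of Alías, Impera and Rigoli [2]. Cases (a), (b) and (c) correspond to their Theorems 5.3 and 6.2, 5.6 and 6.4, and 5.2 and 6.1, respectively. In all cases they also assume

> **(E)** either $k=2$ and $H_2>0$, or $k\ge3$ and $\Sigma$ has an elliptic point.

Condition (E) implies $H_k\ne0$. In cases (a) and (b) they further assume that $\sup|H_1|<\infty$, that $\mathcal H'>0$ almost everywhere, and that $G$ is even at the origin with $\limsup_{t\to\infty} tG(\sqrt t)/G(t)<\infty$. The Theorem therefore contains all six statements.

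The proof in [2] has four ingredients:

1. positivity of the Newton tensors $P_j$ for $j<k$;
2. an inductive identity for a combination $\mathcal L_{k-1}$ of the operators $\operatorname{Tr}(P_j\circ\operatorname{hess})$, with coefficients proportional to $\mathcal H(h)^{k-1-j}(-\Theta)^j$;
3. a lemma on the sign of $\mathcal H(h)$, which makes $\mathcal L_{k-1}$ or its negative semi-elliptic;
4. a new Omori–Yau maximum principle for semi-elliptic trace operators.

See also the monograph [3]. Bessa and Pessoa [5] gave a shorter proof of a more general form of ingredient 4, allowing controlled growth of the coefficients, and used it to extend the slice theorem. They keep the sign lemma and the operators built from Newton tensors. Wu and Xia [16] applied the trace operator method to certain curvature quotients. I know of no earlier proof of the slice theorem that avoids this method.

### What is new

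The proof below uses none of the four ingredients. With $N$ chosen so that $\Theta\le0$, it consists of the chain
$$\boxed{\ \mathcal H(h^*)\ \le\ \sup_\Sigma\kappa_1\ \le\ \inf_\Sigma\kappa_n\ \le\ \mathcal H(h_*)\ }\tag{1}$$
The outer inequalities do not involve $H_k$. The middle one uses only algebra and connectedness. The contribution of this note is this reduction, together with the removal of (E) and of every bound on $H_1$ from (a) and (b).

The tools are classical.

* The connectedness argument in Lemma 1(i) is the standard one for Gårding's cone [8, 12].
* Finding points of definite second fundamental form through a maximum principle for the Hessian goes back to Omori [13]. Fontenele and Núñez [7] use these two ideas for bounded hypersurfaces of space forms.
* The Hessian principle under conditions like (G) is due to Pigola, Rigoli and Setti [14]. We prove what we need of it, using an additive perturbation as in [5] and Calabi's treatment of the cut locus [6].
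* Comparison with slices is the usual source of height estimates for closed Weingarten graphs; see for example [4].

Besides elementary Riemannian geometry, we quote only two textbook facts.

**Newton's inequalities** [9, §§2.22 and 4.3]. For any real $\kappa_1,\dots,\kappa_n$, we have $H_{j-1}H_{j+1}\le H_j^2$ for $1\le j\le n-1$.

**Hessian comparison** [15, Chapter I]. In a complete manifold, let $x\ne y$ lie outside the cut locus of $y$. Suppose that all planes containing a tangent vector of the minimizing geodesic from $y$ to $x$ have curvature at least $-\mu^2$, where $\mu>0$. Then $\operatorname{Hess}d(y,\cdot)\le\mu\coth(\mu\, d(x,y))\,g$ at $x$.

## 2. The middle inequality

**Lemma 1.** *Suppose that $H_k$ is constant.*

*(i) If $H_k=c^k$ with $c>0$, and $A\ge0$ at some point, then $H_j\ge c^j$ on $\Sigma$ for $1\le j\le k$.*

*(ii) Whatever the value of $H_k$, we have $\sup\kappa_1\le\inf\kappa_n$.*

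*Proof.* (i) Let $U\subset\Sigma$ be the open set where $H_1,\dots,H_k$ are all positive. At a point where $A\ge0$, the inequality $H_k>0$ forces at least $k$ eigenvalues to be positive. That point lies in $U$, so $U\neq\emptyset$.

On $U$, Newton's inequalities say that the ratios $H_j/H_{j-1}$, $1\le j\le k$, are nonincreasing in $j$. Hence so are their successive geometric means $H_j^{1/j}$. It follows that
$$U=\{H_j\ge c^j\text{ for }1\le j\le k\},$$
which is closed. Since $\Sigma$ is connected, $U=\Sigma$.

(ii) Suppose that $\kappa_1(p)>\kappa_n(q)$ for some points $p,q$. Then $\kappa_1(p)>0$ or $\kappa_n(q)<0$. Replacing $A$ by $-A$ and exchanging $p$ and $q$ if necessary, we may assume $\kappa_1(p)>0$. Evaluating $H_k$ at $p$ shows that $H_k=c^k$ with $c\ge\kappa_1(p)>0$. By (i),
$$\kappa_n(q)\ge H_1(q)\ge c\ge\kappa_1(p),$$
a contradiction. ∎

## 3. The outer inequalities

Condition (G) is used only to construct an exhaustion function.

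**Lemma 2.** *If $(X,g)$ satisfies (G), there is a continuous proper function $\psi:X\to[0,\infty)$ with the following property. Near each $x\in X$ there is a smooth function $\psi_x\ge\psi$ such that, at $x$,*
$$\psi_x=\psi,\qquad|\nabla\psi_x|\le1,\qquad\operatorname{Hess}\psi_x\le4g .$$

*Proof.* Multiplying $G$ by a large constant, we may assume $G\ge1$. Choose a smooth function $\chi$ with $\chi=0$ on $[0,2]$, $\chi=1$ on $[3,\infty)$ and $0\le\chi'\le2$. Put
$$F(s)=\int_0^s\chi\,G^{-1/2},\qquad\psi=F(r).$$
Then $0\le F'\le G^{-1/2}\le1$ and $F''\le2$. Since $F(s)\to\infty$ and $X$ is complete, $\psi$ is proper.

Let $R=r(x)$. If $R<2$, take $\psi_x=0$. Otherwise, let $y$ be the point at distance $1$ from $x$ on a minimizing geodesic from $x$ to $o$. Put $r_x=R-1+d(y,\cdot)$. By the triangle inequality $r_x\ge r$, with equality at $x$.

The geodesic minimizes beyond $y$, so $x$ and $y$ are not cut points of each other. Thus $r_x$ is smooth near $x$. Hessian comparison with $\mu=\sqrt{G(R)}\ge1$ gives $\operatorname{Hess}r_x\le(\mu\coth\mu)\,g\le2\mu g$ at $x$.

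Take $\psi_x=F(r_x)\ge\psi$. At $x$ we have $|\nabla\psi_x|=F'(R)\le1/\mu\le1$ and
$$\operatorname{Hess}\psi_x=F'(R)\operatorname{Hess}r_x+F''(R)\,dr_x^2\le4g.\qquad∎$$

For a smooth function $w$ on $M$, the Gauss formula gives
$$\operatorname{Hess}(w\circ f)=f^*\overline{\operatorname{Hess}}\,w+N(w)\,A.\tag{2}$$
Since $\bar\nabla t=\partial_t$ and $\overline{\operatorname{Hess}}\,t=\mathcal H(\bar g-dt^2)$, we obtain
$$|\nabla h|^2=1-\Theta^2,\qquad\operatorname{Hess}h=\mathcal H(h)(g-dh^2)+\Theta A.\tag{3}$$

By *reflection* we mean replacing the coordinate $t$ by $-t$ and the normal $N$ by $-N$. This replaces $h$, $A$ and $\mathcal H(t)$ by $-h$, $-A$ and $-\mathcal H(-t)$. It preserves $\Theta$ and all hypotheses of the Theorem.

**Lemma 3.** *Suppose that $f(\Sigma)$ lies in a slab and $\Theta\le0$. Suppose also that either $\Sigma$ satisfies (G), or $P$ satisfies (G) and $f$ is proper. Then*
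$$\sup\kappa_1\ge\mathcal H(h^*),\qquad\inf\kappa_n\le\mathcal H(h_*).$$

*Proof.* By reflection, it suffices to prove the first inequality.

*Case 1: $\Sigma$ satisfies (G).* Take $\psi$ on $\Sigma$ from Lemma 2. For $\varepsilon>0$, the function $h-\varepsilon\psi$ attains its maximum at some point $p_\varepsilon$, because $h$ is bounded and $\psi$ is proper. For every fixed $q$ we have $h(p_\varepsilon)\ge h(q)-\varepsilon\psi(q)$. Hence $h(p_\varepsilon)\to h^*$ as $\varepsilon\to0$.

The smooth function $h-\varepsilon\psi_{p_\varepsilon}$ has a local maximum at $p_\varepsilon$. At that point, therefore, $|\nabla h|\le\varepsilon$ and $\operatorname{Hess}h\le4\varepsilon g$. By (3), $\Theta(p_\varepsilon)\to-1$ and
$$-\Theta A\ \ge\ \mathcal H(h)(g-dh^2)-4\varepsilon g\qquad\text{at }p_\varepsilon .$$
Evaluating on a unit eigenvector for $\kappa_1$ gives $\liminf_{\varepsilon\to0}\kappa_1(p_\varepsilon)\ge\mathcal H(h^*)$.

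*Case 2: $P$ satisfies (G) and $f$ is proper.* Take $\psi$ on $P$, and let $\pi:M\to P$ be the projection. Since $f$ is proper and lies in a slab, $\psi\circ\pi\circ f$ is proper. As before, $h-\varepsilon\,\psi\circ\pi\circ f$ has a maximum point $p_\varepsilon$, and $h(p_\varepsilon)\to h^*$.

Let $x=\pi(f(p_\varepsilon))$ and $w=\psi_x\circ\pi$. The formulas for the connection of a warped product [10, Chapter 7] give, at $f(p_\varepsilon)$,
$$|\bar\nabla w|\le\rho^{-1}\le C,\qquad
\overline{\operatorname{Hess}}\,w=\pi^*\operatorname{Hess}^P\psi_x-\mathcal H\,(dt\otimes dw+dw\otimes dt)\le C\bar g,$$
where $C$ depends only on $\rho$ and the slab.

The function $h-\varepsilon\,w\circ f$ has a local maximum at $p_\varepsilon$. So $|\nabla h|\le C\varepsilon$ there, and (2) and (3) give
$$\bigl(\varepsilon N(w)-\Theta\bigr)A\ \ge\ \mathcal H(h)(g-dh^2)-C\varepsilon g\qquad\text{at }p_\varepsilon .$$
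The coefficient of $A$ tends to $1$, and we conclude as in Case 1. ∎

## 4. Proof of the Theorem

Choose $N$ so that $\Theta\le0$. In all three cases, Lemmas 1(ii) and 3 give the chain (1). In particular,
$$\mathcal H(h^*)\le\mathcal H(h_*).$$

**Cases (a) and (b).** Since $\mathcal H$ is strictly increasing, $h^*=h_*$.

**Case (c).** Since $\mathcal H$ is nondecreasing, $\mathcal H(h)$ equals a constant $\lambda$. By reflection, we may assume $\lambda\ge0$. At a maximum point of $h$, (3) gives $A\ge\lambda g\ge0$. As $H_k\neq0$, it follows that $H_k=c^k$ with $c>0$ and $c\ge\lambda$. By Lemma 1(i), $H_1\ge\lambda$ everywhere.

Since $-1\le\Theta\le0$, we have $\Theta H_1\le\lambda\Theta\le-\lambda\Theta^2$. Taking the trace in (3) gives
$$\Delta h\le\lambda(n-|\nabla h|^2)-n\lambda\Theta^2=(n-1)\lambda|\nabla h|^2 .$$
With $m=(n-1)\lambda+1$, the divergence theorem yields
$$0=\int_\Sigma\operatorname{div}(e^{-mh}\nabla h)\le-\int_\Sigma e^{-mh}|\nabla h|^2 .$$
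So $h$ is constant in this case too.

In every case, then, $f$ is a local isometry into a single slice, which is connected. If $\Sigma$ is complete, $f$ is a covering of that slice. If $f$ is proper, its image is open and closed in the slice. Either way $f(\Sigma)$ is the whole slice. In case (c), this shows that $P$ is compact. ∎

## 5. Complements

The proof is complete, and nothing in this section is needed for it.

**The hypothesis $H_k\ne0$ in (c) is necessary.** Take $\rho\equiv1$ and $P=\mathbb R^n/(2\pi\mathbb Z)^n$. The graph $t=\sin x_1$ is compact, has nowhere vanishing $\Theta$, and has $H_k=0$ for every $k\ge2$.

**Corollaries 5.4 and 6.3 of [2].** These replace the curvature condition on $\Sigma$ by a lower bound on the sectional curvature of $P$. They keep completeness of $\Sigma$, condition (E), and $\sup|H_1|<\infty$.

They follow from case (a). Indeed, (E) and Lemma 1(i) give $H_2>0$, so $|A|^2=n^2H_1^2-n(n-1)H_2$ is bounded. Each sectional curvature of $M$ is a convex combination of $-\rho''/\rho$ and a value of $(K_P-\rho'^2)/\rho^2$, so these curvatures are bounded below on the slab. By the Gauss equation, the sectional curvature of $\Sigma$ is bounded below, and $\Sigma$ satisfies (G).

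**The trace maximum principle.** Although we did not need it, [2, Theorem 3.1] follows from the same perturbation. This argument is essentially that of [5], and no novelty is claimed for it.

Let $L=\operatorname{Tr}(Q\circ\operatorname{hess})$, where $Q\ge0$ is symmetric with bounded trace, and let $G$ be a function as in (G). Suppose that $\gamma\ge0$ is a proper $C^2$ function satisfying, outside a compact set,
$$|\nabla\gamma|\le C\sqrt\gamma,\qquad L\gamma\le C\sqrt{\gamma\,G(\sqrt\gamma)} .$$
The function $F(s)=\int_0^{\sqrt{1+s}}G^{-1/2}$ is increasing, concave and unbounded. Hence $\psi=F(\gamma)$ is proper, and $L\psi\le F'(\gamma)L\gamma$. By the hypotheses on $\gamma$, both $|\nabla\psi|$ and $L\psi$ are bounded above by a constant $C'$.

Let $u\in C^2$ be bounded above, and let $p_\varepsilon$ maximize $u-\varepsilon\psi$. Then
$$u(p_\varepsilon)\to\sup u,\qquad|\nabla u(p_\varepsilon)|\le C'\varepsilon,\qquad Lu(p_\varepsilon)\le C'\varepsilon,$$
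which is the Omori–Yau principle for $L$.

**Scope.** The "further results" in Section 7 of [2] replace monotonicity of $\mathcal H$ by an inequality between $K_P$ and $\rho'^2-\rho\rho''$. They are separate theorems and are not treated here.
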